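# One-dimensional polar spinor droplets from the many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the energy and shape of one-dimensional polar spin-1 droplets near their evaporation threshold, starting from the many-body Hamiltonian. No Lee-Huang-Yang or local-density approximation is made. For any couplings $c_1>c_0/2>0$, atoms bind only below the quadratic Zeeman shift $q_c=(2c_1-c_0)^2(c_0+c_1)^2/8c_0^2$. We prove that, as $q\uparrow q_c$, the ground-state energy is $-\varepsilon_0[N-N_0\tanh(N/N_0)]+o(N\varepsilon_0)$, uniformly in the atom number $N$, with explicit $\varepsilon_0$ and $N_0$. The density measured in a single shot converges to an explicit profile that passes from a soliton to a flat-top drop. The liquid is stabilized by a logarithmically weak three-body repulsion generated by the two-body spin interaction. These results replace the recently proposed extended Gross-Pitaevskii description near threshold, and show that no self-bound state exists at its reference parameters.

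## I. Introduction

Quantum droplets were predicted [1] and observed [2] in Bose mixtures, where the Lee-Huang-Yang (LHY) energy offsets a small mean-field energy. In one dimension (1D) the LHY term is attractive and can bind a gas that is repulsive on average [3]. Monte Carlo calculations confirm this at weak coupling, but find that the liquid disappears when correlations become strong [4].

In a polar spin-1 gas, spin fluctuations supply an LHY energy that is controlled by the quadratic Zeeman shift $q$ [5]. Zhu *et al.* [6] recently built a 1D extended Gross-Pitaevskii equation (eGPE) from the density and spin LHY terms. They found numerically that it has self-bound solutions for repulsive $c_0$, with a crossover from soliton-like to flat-top shapes. Their calculations use comparable couplings $c_0\sim c_1$, where the LHY expansion has no small parameter at the droplet density. At $q=0$, the same gas is known to form singlet pairs for $c_1>c_0/2$ [7] and to be integrable at $c_1=c_0$ [8].

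A second route to a dilute liquid balances a weak two-body attraction against a three-body repulsion [9]. Coupled internal states can produce such a repulsion at a two-body zero crossing [10]. In 1D its strength is inversely logarithmic [11]. Pricoupenko and Petrov used this to predict the bulk equation of state of a liquid of dimers [12], which is the closest precedent for our result. These treatments rely on effective interactions. Rigorous work, such as Refs. [13,14], has treated Hamiltonians that already contain a three-body potential.

Here we prove that the 1D spin-1 gas, with two-body contact forces alone, follows this second route at every ratio $c_1/c_0>1/2$. We obtain the leading energy for all atom numbers and the shape throughout the crossover. The main step is an operator inequality that removes the spin degrees of freedom, retains the exact two-body coupling, and leaves a repulsion wherever three atoms meet. Section II defines the model and Sec. III states the results. The appendices contain the proofs.

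## II. Many-body model for polar spin-1 bosons

We use the 1D contact Hamiltonian that underlies Ref. [6], with $\hbar$ and the atomic mass set to one:

$$
H_N=\sum_i\Big[-\tfrac12\partial_i^2+q(F_i^z)^2\Big]+\sum_{i<j}\delta_{ij}\,(c_0+c_1\mathbf F_i\cdot\mathbf F_j).\tag{1}
$$

Here $\delta_{ij}=\delta(x_i-x_j)$, $c_0,c_1>0$ and $q\ge0$. The operator is defined by its quadratic form on Bose-symmetric $H^1$ functions, and $E_N$ is the bottom of its spectrum. Moving clusters apart gives $E_1=0$ and $E_{N+N'}\le E_N+E_{N'}$. Self-binding requires $E_N<0$. All our trial states have zero magnetization, so the results also hold in that sector.

We work in the Cartesian spin basis $|x\rangle,|y\rangle,|z\rangle$, with $|z\rangle=|m_F=0\rangle$. Atoms in $|x\rangle$ or $|y\rangle$ are called transverse, and their number is $N_\perp=\sum_i(F_i^z)^2$. At contact the spin state of a pair is symmetric, so

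$$
c_0+c_1\mathbf F_i\cdot\mathbf F_j=g-c_1S_{ij}^\dagger S_{ij},\qquad g=c_0+c_1,\qquad S=\sum_a\langle aa|.\tag{2}
$$

Let $\kappa=\sqrt{2q}$. Matching decaying exponentials in the $zz$, $xx$ and $yy$ channels gives a dimer of energy $-k^2$ when

$$
\frac{c_1}{g+2k}+\frac{2c_1}{g+2\sqrt{k^2+\kappa^2}}=1.\tag{3}
$$

A root $k>0$ exists exactly when $c_1>c_0/2$ and $q<q_c$, where

$$
q_c=\frac{\kappa_c^2}{2},\qquad \kappa_c=\frac{(2c_1-c_0)(c_0+c_1)}{2c_0}.\tag{4}
$$

Just below $q_c$, two slow $z$ atoms interact through $-\gamma\delta_{ij}$, with

$$
\gamma=\frac{2c_1^2}{2\kappa+c_0-c_1}-c_0\simeq\frac{c_0^2}{c_1^2\kappa_c}\,(q_c-q),\tag{5}
$$

and $E_2\simeq-\gamma^2/4$. We define

$$
\Lambda=\ln\frac{\kappa_c}{\gamma},\qquad g_3=\frac{\sqrt3\,\pi}{\Lambda},\qquad n_0=\frac{3\gamma}{2g_3},\qquad \varepsilon_0=\frac{3\gamma^2}{8g_3}=\frac{\sqrt3}{8\pi}\gamma^2\Lambda,\tag{6}
$$

together with $N_0=\sqrt{3/g_3}$ and $\xi=N_0/n_0=(2\varepsilon_0)^{-1/2}$. These will be the three-body coupling, bulk density, bulk binding energy per atom, crossover atom number and surface width.

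## III. Ground states of 1D droplets

### A. Binding threshold

Larger clusters could in principle bind where dimers do not. The following statement excludes this.

**Proposition.** If $c_1\le c_0/2$ or $q\ge q_c$, then $E_N=0$ for every $N$. Otherwise $E_N<0$ for every $N\ge2$.

It is proved in Appendix A, as the simplest case of the inequality needed for the theorem below.

### B. Soliton-like and flat-top droplets

**Theorem.** Fix $c_1>c_0/2>0$ and let $q\uparrow q_c$.

(i) The ground-state energy satisfies

$$
\sup_{N\ge1}\left|\frac{E_N}{N\varepsilon_0}+1-\frac{N_0}{N}\tanh\frac{N}{N_0}\right|\longrightarrow0.\tag{7}
$$

(ii) Let $N/N_0\to\nu\in(0,\infty)$, and let $\Psi$ be any normalized state with $\langle H_N\rangle\le E_N+o(N\varepsilon_0)$. Draw the positions $x_1,\dots,x_N$ from $|\Psi|^2$. After a translation that depends on the outcome, the measure $N^{-1}\sum_i\delta_{x_i/\xi}$ converges in probability, in the bounded-Lipschitz metric, to $\nu^{-1}\varphi_\nu^2(y)\,dy$, where

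$$
\varphi_\nu^2(y)=\frac{\tanh^2\nu}{1+\operatorname{sech}\nu\,\cosh(2y\tanh\nu)}.\tag{8}
$$

The droplet density is thus $n_0\varphi_\nu^2(x/\xi)$, with peak value $n_0(1-\operatorname{sech}\nu)$. For small $\nu$ it is a $\operatorname{sech}^2$ soliton, and the energy formula reduces to McGuire's large-$N$ value $-\gamma^2N^3/24$ [15]. For large $\nu$ it is a plateau of height $n_0$ and length $N/n_0$.

Equation (8) is the known soliton [16] of the cubic-quintic functional

$$
\int\Big(\tfrac12|\Phi'|^2-\tfrac{\gamma}{2}|\Phi|^4+\tfrac{g_3}{6}|\Phi|^6\Big)dx.\tag{9}
$$

The theorem says that this functional, with no adjustable parameter, gives the leading ground-state energy and shape for the Hamiltonian (1).

### C. Stability and spin population

Since (7) is uniform in $N$, the bulk energy is

$$
\lim_{N\to\infty}\frac{E_N}{N}=-\frac{\sqrt3}{8\pi}\,\gamma^2\ln\frac{\kappa_c}{\gamma}\,[1+o(1)].\tag{10}
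$$

This has the form predicted for dimers in Ref. [12]. It exceeds the dimer binding energy per atom by the diverging factor $N_0^2$, so the ground state is not a gas of dimers. Fission into parts of sizes $\nu_1N_0$ and $\nu_2N_0$ costs, to leading order,

$$
\varepsilon_0N_0\,[\tanh\nu_1+\tanh\nu_2-\tanh(\nu_1+\nu_2)]>0.
$$

The binding energy can be read from the $m_F=\pm1$ population. If $N/N_0$ is bounded away from zero and $\langle H_N\rangle\le E_N+o(N\varepsilon_0)$, then

$$
\langle N_\perp\rangle=[2+o(1)]\,\frac{|E_N|}{q_c-q}.\tag{11}
$$

To see this, use the state as a trial state at $q\pm\zeta(q_c-q)$. To leading order this shift leaves $N_0$ unchanged and multiplies $\varepsilon_0$ by $(1\mp\zeta)^2$. Equation (7) then confines $(q_c-q)\langle N_\perp\rangle/|E_N|$ to $[2-\zeta,2+\zeta]$ in the limit, for every small $\zeta>0$.

### D. Comparison with the eGPE

The eGPE of Ref. [6] has negative-energy states for every $q$, because its density-channel LHY energy, proportional to $-n^{3/2}$, dominates at low density. The Proposition shows that these states are spurious for $q\ge q_c$.

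In the parameters $(\eta_0,\eta_1,\tau_q)$ of that paper, $r=c_1/c_0=(\eta_1/\eta_0)^{2/3}$. For $r>1/2$,

$$
\frac{q}{q_c}=\frac{72\,r\,\tau_q}{\pi^2\eta_0^2(2r-1)^2(1+r)^2}.\tag{12}
$$

The reference point $(1,1,1)$, used there for the stability and collision studies, has $q/q_c=18/\pi^2>1$. No number of atoms binds at that point. The same holds at $(2,1,1)$, where $q/q_c\approx6.4$, and at $(3,1,1)$, where $r<1/2$. Binding does occur at $(1,2,1)$ and $(1,3,1)$.

Polar droplets with $c_0=c_1$ and a soliton-to-flat-top crossover nevertheless exist. They lie just below $q_c=c_0^2/2$ and are described by (9).

## IV. Conclusion

We have derived the energy and shape of 1D polar spin-1 droplets near threshold from the microscopic Hamiltonian, for every coupling ratio that permits binding. The binding energy per atom of the liquid vanishes as $(q_c-q)^2\ln[q_c/(q_c-q)]$, with an explicit coefficient.

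The Proposition holds at all couplings, whereas the Theorem is asymptotic. Its expansion parameter is logarithmic, and we give no convergence rate. Its error $o(N\varepsilon_0)$ does not provide relative accuracy for $N\ll N_0$. We have not treated the dynamics, or the extent of the liquid phase far below $q_c$.

## Appendix A: Elimination of the spin channel

In the appendices we take $\kappa_c=1$ whenever $c_1>c_0/2$, so that $\Lambda=\ln(1/\gamma)$. Constants $c,C>0$ do not depend on $\gamma$. The symbol $o(1)$ refers to $\gamma\to0$ with all auxiliary parameters fixed. On the line we often use $\sup|u|^2\le\|u\|\,\|u'\|$.

### 1. One atom among frozen atoms

Following Dyson [17], we share each pair term equally between its two atoms:

$$
2H_N=\sum_ih_i,\qquad h_i=-\partial_i^2+\kappa^2(F_i^z)^2+\sum_{j\ne i}\delta_{ij}(g-c_1S_{ij}^\dagger S_{ij}).
$$

Fix $i$ and freeze the other atoms at $y_1<\dots<y_{N-1}$. The wave function becomes $u(x;a,\omega)$, where $a$ is the spin label of atom $i$ and $\omega$ lists the other labels. Write $u_z$ for the part with $a=z$. Write $u_{\perp z}(y_j)$ for the part of $u(y_j)$ with $a\ne z$ and $\omega_j=z$.

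On a gap of length $d$ with end values $u_\pm$,

$$
\begin{aligned}
\int(|u'|^2+\kappa^2|u|^2)&\ge t\,(|u_-|^2+|u_+|^2)+w\,|u_+-u_-|^2,\\
\int|u'|^2&\ge m\int|u'|^2+w\,|u_+-u_-|^2 .
\end{aligned}\tag{A1}
$$

Here $t=\kappa\tanh(\kappa d/2)$ and $m=1-wd$, and $w$ is any number with $0<w\le v=\kappa/\sinh\kappa d$. The first line follows by minimizing at fixed end values. The second is the Cauchy-Schwarz inequality. On the two half-lines we take $t=\kappa$, $w=0$ and $m=1$.

Label the gap $(y_j,y_{j+1})$ by $j$, and let $\Delta$ be the matrix of the form $\sum_jw_j|u_{j+1}-u_j|^2$. For numbers $p_j$ and $\beta\ge0$, set

$$
A^z=\Delta+\operatorname{diag}(g-p_j),\qquad A^\omega=\Delta+\operatorname{diag}\big(g+t_{j-1}+t_j-\beta\mathbf 1_{\omega_j=z}\big).
$$

**Lemma 1.** Suppose that $(A^\omega)^{-1}_{jj}\le(g+Y_j)^{-1}$ whenever $\omega_j\neq z$, with $Y_j>c_1-c_0$. Suppose also that

$$
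\beta-t_{j-1}-t_j\le p_j\le c_0-\frac{2c_1^2}{Y_j+c_0-c_1}.\tag{A2}
$$

Then

$$
\langle u,h_iu\rangle\ge\int m\,\|u_z'\|^2+\sum_j\Big[p_j\|u_z(y_j)\|^2+\beta\|u_{\perp z}(y_j)\|^2\Big].\tag{A3}
$$

*Proof.* Let $A$ act on the contact values $u(y_j;a,\omega)$ as $A^z$ for $a=z$ and as $A^\omega$ otherwise. By (A1), it suffices to prove

$$
\langle u,Au\rangle\ge c_1\sum_j\|S_ju(y_j)\|^2,\tag{A4}
$$

where $S_j$ contracts the labels $a$ and $\omega_j$.

Both $A^z$ and $A^\omega$ are positive definite with nonpositive off-diagonal entries. Their inverses $G^z$ and $G^\omega$ therefore have nonnegative entries. By (A2), $A^\omega-A^z$ is diagonal and nonnegative. The identity $G^z-G^\omega=G^z(A^\omega-A^z)G^\omega$ then gives $0\le G^\omega_{jl}\le G^z_{jl}$.

Put $f_j=c_1S_ju(y_j)$, which is a function of the labels other than $a$ and $\omega_j$. Put $J_j(a,\omega)=\mathbf 1_{a=\omega_j}f_j$. Completing the square gives

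$$
\langle u,Au\rangle\ge\frac2{c_1}\sum_j\|f_j\|^2-\langle J,A^{-1}J\rangle .
$$

In the last term, each diagonal contribution is a sum over three values of $a$. It is at most $[G^z_{jj}+2/(g+Y_j)]\|f_j\|^2$.

An off-diagonal contribution requires $a=\omega_j=\omega_l$. On that set $\omega$ is determined by the arguments of $f_j$, and also by those of $f_l$. By the Cauchy-Schwarz inequality the contribution is at most $G^z_{jl}\|f_j\|\|f_l\|$.

Since $\Delta\ge0$, we have $G^z\le\operatorname{diag}(g-p_j)^{-1}$ as matrices. Hence

$$
\langle J,A^{-1}J\rangle\le\sum_j\Big[\frac1{g-p_j}+\frac2{g+Y_j}\Big]\|f_j\|^2\le\frac1{c_1}\sum_j\|f_j\|^2 .
$$

The last step is the upper bound in (A2). This proves (A4). ∎

To find $Y_j$, eliminate the sites on either side of $j$. For $\omega_j\ne z$ this gives $G^\omega_{jj}=(g+Y_j^-+Y_j^+)^{-1}$, where

$$
Y^+_{N-1}=\kappa,\qquad Y_j^+=t_j+\Big[\frac1{w_j}+\frac1{t_j+g_{j+1}+Y_{j+1}^+}\Big]^{-1},\tag{A5}
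$$

and $g_{j+1}\in\{g,g-\beta\}$. The recursion for $Y^-$ is the mirror image. We will use the identity

$$
t+\big[v^{-1}+(t+\kappa)^{-1}\big]^{-1}=\kappa.\tag{A6}
$$

### 2. Proof of the Proposition

If $c_1\le c_0/2$, the interaction (2) is nonnegative because $\|S\|^2=3$.

If $c_1>c_0/2$ and $q\ge q_c$, take $w=v$ and $\beta=0$. Equations (A5) and (A6) give $Y_j^\pm\ge\kappa$ by induction. Condition (A2) then holds with $Y_j=2\kappa$ and $p_j=0$, so every $h_i\ge0$.

In the remaining case, Eq. (3) gives $E_N\le E_2<0$. ∎

### 3. A scalar lower bound

Now let $q$ be slightly below $q_c$, and take $\beta=\gamma\le g/2$. Choose $w=v$ in gaps with $d>1$, and $w=(1-\theta)v$ in gaps with $d\le1$. The function

$$
t+\Big[\frac1{(1-\theta)v}+\frac1{t+\kappa+g/2}\Big]^{-1}-\kappa
$$

is continuous for $0\le d\le1$, $\frac12\le\kappa\le1$ and $0\le\theta\le\frac12$. By (A6) it is positive at $\theta=0$. It is therefore at least some $\sigma>0$ for a small fixed $\theta>0$.

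Induction in (A5) shows that we may take $Y_j=2\kappa$ at every site. At a site with another frozen atom within distance $1$, we may take $Y_j=2\kappa+\sigma$. For small $\gamma$, condition (A2) thus holds with $p_j=s$ at such sites and $p_j=-\gamma$ at all others, where $s>0$ is a constant. After decreasing $\theta$ if necessary,

$$
m\ge\theta\ \text{ everywhere},\qquad m=1-\frac{\kappa d}{\sinh\kappa d}\ \text{ in gaps with }d>1.\tag{A7}
$$

Sum (A3) over $i$. A contact between a $z$ atom and a transverse atom appears twice, with weights $p_j\ge-\gamma$ and $\beta=\gamma$, so it can be dropped. Apply the resulting bound at $q-\gamma^{3/2}$ in place of $q$. This changes $\gamma$ only by a factor $1+o(1)$, which we suppress. We obtain

$$
H_N\ge Q+\gamma^{3/2}N_\perp,\qquad Q=\frac12\sum_{i\in Z}\partial_i^\dagger m_i\partial_i+\sum_{\substack{i<j\\ i,j\in Z}}(s\chi_{ij}-\gamma)\,\delta_{ij}.\tag{A8}
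$$

Here $Z$ is the set of $z$ atoms, and $m_i$ is the value of $m$ in the gap containing $x_i$. The indicator $\chi_{ij}$ equals $1$ if a third $z$ atom lies within distance $1$ of the contact.

The form $Q$ is diagonal in the spin labels. In each label sector it is a scalar problem in which the transverse atoms are frozen. For normalized $\psi$,

$$
\langle Q\rangle\ge\frac12\sum_{i\in Z}\big(\theta\|\partial_i\psi\|^2-\gamma N\|\partial_i\psi\|\big)\ge-\frac{\gamma^2N^3}{8\theta}.\tag{A9}
$$

## Appendix B: The emergent three-body repulsion

This appendix adapts the two-dimensional Dyson lemma [18] to triples of atoms. A three-dimensional three-body version appears in Ref. [13].

Consider a box $B$ of length $L$ containing $n$ atoms of $Z$, with free boundary conditions and all other atoms frozen. Fix $0<\eta\le\frac18$, an integer $M\ge6$, and $0<\lambda\le\eta/6M$. Set $R=\lambda L$. Let $b_i=1$ if another of the $n$ atoms lies within $2R$ of $x_i$, and $b_i=0$ otherwise. With $\chi_{ij}$ counting only atoms in $B$, define

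$$
\mathcal R_B=\frac12\sum_i\partial_i^\dagger\,[\eta+(1-2\eta)b_i]\,m_i\,\partial_i+s\sum_{i<j}\chi_{ij}\delta_{ij}.
$$

**Lemma 2.** For small $\gamma$, all $n\le M$ and all $1/\lambda\le L\le1/\gamma$,

$$
\mathcal R_B\ge(1-4\eta)\,\Theta\,\frac{g_3}{L^2}\binom n3 .\tag{B1}
$$

Here $\Theta=1$ if $B$ contains no transverse atom. The bound always holds with $\Theta=\theta$, even if every $m_i$ is replaced by $\theta$.

*Proof.* For a triple of atoms, let $\bar x$ be the center of mass and $\mathbf y\in\mathbb R^2$ orthonormal relative coordinates. Put $\rho=|\mathbf y|$. The volume element is $\sqrt3\,d\bar x\,d^2y$.

Call the triple isolated if $\bar x$ is farther than $3R$ from the ends of $B$ and from the other $n-3$ atoms. Two distinct isolated triples with $\rho\le R$ cannot share an atom. Their kinetic and contact energies can therefore be used separately.

Take an isolated triple and freeze everything except $\mathbf y$. In the disk $\rho\le R$ its three atoms have $b_i=1$. Let $\underline m(\rho)\ge\theta$ be a lower bound for their three weights $m_i$. If $B$ has no transverse atom, each of the three lies in a gap of length at least $\rho$. By (A7), we may then take $\underline m=1-o(1)$ for $\rho\ge\Lambda$.

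Let $\mathcal D$ be $\frac12\int_{\rho\le R}\underline m\,|\nabla_{\mathbf y}\psi|^2$ plus the triple's contact energy in $\rho\le\frac12$, where $\chi_{ij}=1$. Let $\bar\psi(\rho)$ be the root mean square of $\psi$ on the circle of radius $\rho$.

The Poincaré and trace inequalities bound $\bar\psi(\frac12)^2$ by a constant times the part of $\mathcal D$ in $\rho\le\frac12$. The rest of $\mathcal D$ is at least $\pi\int_{1/2}^R\underline m\,\bar\psi'^2\rho\,d\rho$. The Cauchy-Schwarz inequality and $R\le1/\gamma$ now give, for $\frac12\le\rho\le R$,

$$
\bar\psi(\rho)^2\le\Big[C+\frac1\pi\int_{1/2}^R\frac{d\rho'}{\underline m\,\rho'}\Big]\mathcal D\le[1+o(1)]\frac{\Lambda}{\pi\Theta}\,\mathcal D .
$$

Averaging over $R/2\le\rho\le R$ and summing over triples yields

$$
\mathcal R_B\ge\frac{\eta\theta}{2}\sum_i\partial_i^\dagger\partial_i+[1-2\eta-o(1)]\frac{\pi\Theta}{\Lambda}W,\qquad W=\sum_{\rm triples}\frac{\mathbf 1_{\rm isolated}\,\mathbf 1_{R/2\le\rho\le R}}{3\pi R^2/4}.
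$$

The mean of $W$ over $B^n$ is at least $(1-\eta)\sqrt3\binom n3/L^2$. The kinetic term has gap $\eta\theta\pi^2/2L^2$, and the potential is bounded by $O(1/\Lambda)$ times this gap. By Temple's inequality, the lowest eigenvalue is the mean of the potential times $1-O(1/\Lambda)$. This proves (B1). ∎

For $n>M$, divide the atoms into $\lfloor n/M\rfloor$ groups of size $M$ and discard the rest. Computing $b_i$ and $\chi_{ij}$ within each group only lowers the form. Since $\binom M3\ge M^3/12$,

$$
\mathcal R_B\ge\frac{\theta g_3M^2n}{48L^2}\qquad(n>M).\tag{B2}
$$

## Appendix C: The cubic-quintic minimum

With $\Phi(x)=\sqrt{n_0}\,\varphi(x/\xi)$, the functional (9) equals $\varepsilon_0N_0\,\mathcal E[\varphi]$, where

$$
\mathcal E[\varphi]=\int(\varphi'^2-2\varphi^4+\varphi^6)\,dy .
$$

We show that its minimum over $\varphi\ge0$ with $\int\varphi^2=\nu$ is $e(\nu)=\tanh\nu-\nu$.

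Suppose first that $t_m=\max\varphi^2<1$. Set $\mu=2t_m-t_m^2$ and $P(t)=\mu-2t+t^2$, so that $P\ge0$ on $[0,t_m]$. Then

$$
\mathcal E[\varphi]+\mu\nu=\int[\varphi'^2+\varphi^2P(\varphi^2)]\ge2\int_0^{t_m}\sqrt{P}\,dt=\mu\nu'+e(\nu'),
$$

where $\tanh^2\nu'=\mu$. The function $e$ is strictly concave and $e'(\nu')=-\mu$, so $\mathcal E[\varphi]\ge e(\nu)$. If $t_m\ge1$, the same estimate with $\mu=1$ gives $\mathcal E[\varphi]\ge1-\nu>e(\nu)$.

Equality requires $\nu'=\nu$ and a single hump with $\varphi'^2=\varphi^2P(\varphi^2)$. This is the profile (8), up to translation. In particular $|\varphi_\nu'|\le\varphi_\nu$.

The function $e$ is also strictly decreasing and strictly subadditive. By the concentration-compactness principle [19], strict subadditivity makes minimizing sequences precompact in $L^2$ up to translations. Thus any nonnegative sequence with $\limsup\int\varphi^2\le\nu$ and $\mathcal E[\varphi]\to e(\nu)$ converges to $\varphi_\nu$ in $L^2$ after translations.

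## Appendix D: Lower bounds on the energy

### 1. A bound for all atom numbers

We prove that, uniformly in $N$,

$$
E_N\ge-[1+o(1)]\,\varepsilon_0N.\tag{D1}
$$

Fix $K\ge1$, set $L_0=K/n_0$, and choose $M\ge64K/\theta$. Note that $\gamma L_0\to0$. We use Lemma 2 with $2M$ in place of $M$.

In a box of length $L$ we have $|u(y)|^2\le L^{-1}\|u\|^2+2\|u\|\|u'\|$. For $n$ atoms this implies

$$
\gamma\sum_{i<j}\delta_{ij}\le\frac\gamma L\binom n2+\frac{\eta\theta}2\sum_i\partial_i^\dagger\partial_i+\frac{\gamma^2n^3}{2\eta\theta}.\tag{D2}
$$

For $n\le2M$ and $1/\lambda\le L\le L_0$, the part of $Q$ in the box therefore obeys

$$
Q_B\ge(1-4\eta)\Theta\frac{g_3}{L^2}\binom n3-\frac\gamma L\binom n2-O(\gamma^2).\tag{D3}
$$

Crowded boxes are handled by repeated bisection, as in Ref. [20]. Let $E(n,L)$ be the lowest energy in the box when every $m_i$ is replaced by $\theta$. We claim that for $L=2^{-k}L_0\ge\frac12$,

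$$
E(n,L)\ge-\frac{\gamma M^2}L\ \text{ for all }n,\qquad E(n,L)\ge\frac{2\gamma M^2}L\ \text{ for }n\ge M.\tag{D4}
$$

There are four cases.

- **$n\le2M$ and $L\ge1/\lambda$.** The claim follows from (D3), because $g_3/L\ge3\gamma/2K$ and $\theta M/16K\ge4$.
- **$n\le2M$ and $\frac12\le L\le1/\lambda$.** Use (D2). For $n\ge3$, the remaining kinetic energy and the repulsion are at least a constant $c>0$, because a constant wave function has positive contact energy. The bound is uniform over this compact range of $L$.
- **$n>2M$ and $\frac12\le L\le1$.** Every contact has strength $s-\gamma\ge s/2$. Keeping only three atoms gives $E(n,L)\ge c$.
- **$n>2M$ and $L>1$.** Bisect the box and use induction on $L$. One half contains at least $M$ atoms, so $E(n,L)\ge4\gamma M^2/L-2\gamma M^2/L$.

Now divide the line into boxes of length $L_0$ and use (A8). A box with $n\ge M$ has nonnegative energy by (D4). So does a box containing a transverse atom, since $\gamma^{3/2}\gg\gamma M^2/L_0$.

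In any other occupied box, use (D3) with $\Theta=1$. With $t=(n-1)/K$, the energy per atom is at least

$$
\varepsilon_0\big[(1-4\eta)\,t(t-1/K)-2t\big]-O(\gamma^2)\ge-\varepsilon_0\frac{(1+1/K)^2}{1-4\eta}-o(\varepsilon_0).
$$

Letting $\gamma\to0$, and then $K\to\infty$ and $\eta\to0$, proves (D1).

### 2. Finite droplets

Let $N/N_0\to\nu\in(0,\infty)$. By (A8) and (A9), every sector with a transverse atom has positive energy. It suffices to consider a normalized symmetric function $\psi$ in the all-$z$ sector with $\langle Q\rangle\le0$. Equation (A9) then gives

$$
\|\partial_i\psi\|\le\gamma N/\theta\le C/\xi.\tag{D5}
$$

In this subsection $C$ depends only on $\nu$, $c_0$ and $c_1$.

As in Ref. [21], we keep part of the kinetic energy for a coarse-grained density. Let $L=K/n_0$ and $r=\zeta\xi$ with $0<\zeta<1$, so that $L\ll r$. Let $k$ be the convolution of $e^{-|x|/r}/2r$ with the uniform probability density on $[-L/2,L/2]$. Then $k\le1/2r$ and $|k'|\le k/r$. For a configuration $X=(x_1,\dots,x_N)$, set

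$$
n_X(x)=\sum_ik(x-x_i).
$$

We bound the three parts of $Q$ in terms of $n_X$.

*Repulsion.* Let $V(t)=(t-2/K)_+^3$ for $t\le t_*$, continued along its tangent for $t>t_*$. The constant $t_*$ is chosen below. Take $M$ so large that $\theta(M/K)^2\ge24t_*^2$.

By (B1) and (B2), a box of length $L$ with any number $n$ of atoms satisfies $\mathcal R_B\ge(1-4\eta)\varepsilon_0n_0L\,V(n/K)$. Sum over a grid of boxes and average over translations of the grid. Since $V$ is convex, Jensen's inequality bounds the result below by

$$
(1-4\eta)\,\varepsilon_0n_0\Big\langle\int V(n_X/n_0)\,dx\Big\rangle.\tag{D6}
$$

*Attraction.* For a function of one variable, $\|(|u|^2)'\|\le2\|u\|^{1/2}\|u'\|^{3/2}$. Averaging $|u|^2$ with the kernel $k*k$ therefore changes it by at most $C\sqrt r\,\|u\|^{1/2}\|u'\|^{3/2}$. Hölder's inequality and (D5) give

$$
\gamma\Big\langle\sum_{i<j}\delta_{ij}\Big\rangle\le\frac\gamma2\Big\langle\int n_X^2\Big\rangle+C\sqrt\zeta\,\varepsilon_0N_0.\tag{D7}
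$$

*Kinetic energy.* Let $\bar b_i=1$ if any other atom lies within $2R$ of $x_i$, and $\bar b_i=0$ otherwise. For every grid, the kinetic weight not used in the forms $\mathcal R_B$ is at least

$$
\tilde m_i=(1-2\eta)(1-\bar b_i)+\eta\theta\,\bar b_i .
$$

Here we used (A7) and $R\to\infty$. Also, $\langle\bar b_i\rangle\le4RN\|\partial_i\psi\|\le C\lambda K$.

For bounded real functions $\Gamma_i(X)$ with bounded derivative, completing the square gives

$$
\int\tilde m_i|\partial_i\psi|^2\ge-\big\langle\partial_i\Gamma_i+\Gamma_i^2/\tilde m_i\big\rangle .
$$

Choose $\Gamma_i=(1-2\eta)(k*\beta_X)(x_i)$, where $\beta_X=n_X'/[2(n_X+\zeta n_0)]$. Then $|\beta_X|\le1/2r$. Put $I_X=\int[(\sqrt{n_X+\zeta n_0})']^2$. Jensen's inequality gives

$$
\sum_i(k*\beta_X)(x_i)^2\le\int n_X\beta_X^2\le I_X .
$$

Differentiating, including the dependence of $\beta_X$ on $x_i$, and integrating by parts gives

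$$
\sum_i\partial_i\big[(k*\beta_X)(x_i)\big]=-2I_X+\sum_i\int\frac{k'(x-x_i)^2}{2(n_X+\zeta n_0)}\,dx\le-2I_X+\frac{N}{4r^3\zeta n_0}.
$$

The last term is $o(\varepsilon_0N_0)$ because $N_0\to\infty$. Hence

$$
\frac12\sum_i\int\tilde m_i|\partial_i\psi|^2\ge\frac{1-2\eta}2\langle I_X\rangle-\Big[\frac{C\lambda K}{\eta\zeta^2}+o(1)\Big]\varepsilon_0N_0.\tag{D8}
$$

*Combination.* Set $t(y)=n_X(\xi y)/n_0$ and $\varphi=\sqrt{t+\zeta}-\sqrt\zeta$. Then $t=\varphi^2+2\sqrt\zeta\,\varphi$ and $\int\varphi^2\le\int t=N/N_0$. Equations (D6)–(D8) give

$$
\frac{\langle Q\rangle}{\varepsilon_0N_0}\ge\langle\mathcal F\rangle-C\Big(\sqrt\zeta+\frac{\lambda K}{\eta\zeta^2}\Big)-o(1),\qquad \mathcal F=(1-4\eta)\int[\varphi'^2+V(t)]-2\int t^2 .\tag{D9}
$$

We have $\int\varphi'^2\ge(N_0/N)\max\varphi^4$ and $\int t^2\le(N/N_0)\max t$. We can therefore choose $t_*$, depending only on $\nu$, such that $\mathcal F\ge0$ whenever $\max t>t_*$.

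If $\max t\le t_*$, then $V(t)\ge\varphi^6-6t^2/K$ and $\int t^2\le\int\varphi^4+C\sqrt\zeta$. Consequently

$$
\mathcal F\ge(1-4\eta)\,\mathcal E[\varphi]-C\big(\eta+\sqrt\zeta+1/K\big).\tag{D10}
$$

By Appendix C, $\mathcal E[\varphi]\ge e(N/N_0)$. Choose $\eta$, $\zeta$ and $1/K$ small, then $M$ large, then $\lambda$ small. Taking $\gamma\to0$ gives

$$
\liminf\frac{E_N}{\varepsilon_0N_0}\ge e(\nu).\tag{D11}
$$

## Appendix E: Upper bound and proof of the Theorem

### 1. Trial state

Let $N/N_0\to\nu\in(0,\infty)$. Set $\ell=\Lambda$, $R=\gamma^{-1}\Lambda^{-2}$ and $\phi(x)=(\nu\xi)^{-1/2}\varphi_\nu(x/\xi)$. Let $f_3(\rho)$ be $\ln(\rho/2\ell)/\ln(R/2\ell)$, clipped to $[0,1]$. With $\rho$ as in Appendix B, define

$$
F=F_3\prod_i\phi(x_i),\qquad F_3=\min_{\rm triples}f_3(\rho).
$$

Where $F\ne0$, no atom has two others within distance $\ell$. Pairs closer than $\ell$ are therefore disjoint. Give each such pair, at separation $x$, the spin state

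$$
|zz\rangle+f(x)(|xx\rangle+|yy\rangle),\qquad f(x)=\alpha\,\frac{\sinh\kappa(\ell-|x|)}{\sinh\kappa\ell},\qquad\alpha=\frac{c_1}{2\kappa+c_0-c_1}.
$$

Put all other atoms in $|z\rangle$, and let $\Psi$ be $F$ times this spin state. The squared norm of the spin state is $J^2=\prod_{i<j}[1+2f(x_i-x_j)^2]$.

After integration by parts, each pair contributes the local energy

$$
2f(\kappa^2f-f'')+\big[g(1+2\alpha^2)-c_1(1+2\alpha)^2\big]\delta(x)=-\gamma_\ell\,\delta(x),
$$

where $\gamma_\ell=\gamma-4\alpha^2\kappa(\coth\kappa\ell-1)=\gamma[1-o(1)]$. Thus

$$
\langle\Psi,H_N\Psi\rangle=\int J^2\Big[\frac12|\nabla F|^2-\frac{\gamma_\ell}{1+2\alpha^2}\sum_{i<j}\delta_{ij}F^2\Big].\tag{E1}
$$

We estimate this using the probability measure $\prod_i\phi^2(x_i)\,dx_i$.

- The event $J\ne1$ has probability $O(N^2\ell/\xi)=\gamma^{1-o(1)}$. On the support of $F$ we have $J^2\le C^N=\gamma^{-o(1)}$.
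- The event $F_3<1$ has probability $O(NR/\xi+N^3R^2/\xi^2)=o(1)$. This remains true when conditioned on $x_1=x_2$.

It follows that $\|\Psi\|^2=1+o(1)$. Since $J^2\ge1+2\alpha^2$ at contact, the attraction in (E1) is at most $-[1-o(1)]\gamma\binom N2\int\phi^4$. Using $|\phi'|\le\phi/\xi$, the gradient of $\prod_i\phi$ contributes at most $\frac N2\int\phi'^2+o(N\varepsilon_0)$.

Next, $|\nabla F_3|^2\le\sum_{\rm triples}f_3'(\rho)^2$. The arithmetic-geometric mean inequality gives

$$
\frac12\int\phi^2(x_1)\phi^2(x_2)\phi^2(x_3)\,f_3'(\rho)^2\le\frac{\sqrt3\,\pi}{\ln(R/2\ell)}\int\phi^6=[1+o(1)]\,g_3\int\phi^6 .
$$

The factor $J^2$ changes this bound by a relative amount $o(1)$. Indeed, a close pair involving an atom outside the triple has conditional probability $\gamma^{1-o(1)}$. Close pairs inside the triple occupy strips of width $O(\ell)$ in the $\mathbf y$ plane. These strips contribute $O(\Lambda^{-2})$ to $\int f_3'^2\,d^2y$, which is of order $\Lambda^{-1}$.

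The cross term between the two gradients is supported where $F_3<1$. It is $o(N\varepsilon_0)$ by the Cauchy-Schwarz inequality. Altogether,

$$
E_N\le\frac N2\int\phi'^2-\gamma\binom N2\int\phi^4+g_3\binom N3\int\phi^6+o(N\varepsilon_0)=\varepsilon_0N_0\,[e(\nu)+o(1)].\tag{E2}
$$

### 2. Proof of part (i)

It suffices to consider sequences with $\gamma\to0$ and $N/N_0\to\nu\in[0,\infty]$.

- For $\nu=0$, Eqs. (A8) and (A9) give $0\ge E_N\ge-C\gamma^2N^3=-o(N\varepsilon_0)$.
- For $0<\nu<\infty$, combine (D11) and (E2).
- For $\nu=\infty$, the lower bound is (D1). For the upper bound, split the atoms into clusters of size $\lfloor\nu_1N_0\rfloor$. Subadditivity and (E2) give $\limsup E_N/N\varepsilon_0\le e(\nu_1)/\nu_1$, which tends to $-1$ as $\nu_1\to\infty$.

This proves (7). ∎

### 3. Proof of part (ii)

By (A8) and (A9), the sectors with a transverse atom have total weight $O(\gamma^{1/2}N^3)=o(1)$. The normalized all-$z$ component therefore satisfies $\langle Q\rangle\le\varepsilon_0N_0[e(\nu)+o(1)]$.

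Given a small $\epsilon>0$, choose the parameters in (D9) and (D10) so that, for small $\gamma$, $\langle\mathcal F\rangle\le e(\nu)+\epsilon$ and $\mathcal F\ge e(\nu)-\epsilon$ for every configuration. By Markov's inequality, $\mathcal F\le e(\nu)+\sqrt\epsilon$ with probability at least $1-2\sqrt\epsilon$.

For these configurations $\mathcal F<0$, so (D10) applies, and $\mathcal E[\varphi]$ tends to $e(\nu)$ as $\epsilon\to0$. By Appendix C, $\varphi$ is then close in $L^2$ to a translate of $\varphi_\nu$. Since $t\ge\varphi^2$ and $\int t\to\nu$, the function $t$ is close in $L^1$ to the same translate of $\varphi_\nu^2$.

Finally, $(N_0/N)\,t(y)\,dy$ is the empirical measure smoothed on the scale $\zeta$. Their bounded-Lipschitz distance is $O(\zeta)$, and $\zeta\to0$ as $\epsilon\to0$. This proves (ii). ∎
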